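# Anomalous Depletion of Light Clusters in One-Dimensional 3-Particle Aggregation

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We study clusters that diffuse on a line and merge in threes, $A+A+A\to A$. Rate equations with a logarithmically renormalized rate predict the concentration $C_m(t)\sim m^{-1/2}(\log t/t)^{3/4}$ for light clusters of mass $m$. We prove that this is too large by more than any power of $\log t$. For every fixed odd $m$, $C_m(t)=t^{-3/4}\exp[-a\sqrt{\log t}+O((\log\log t)^2)]$, where $a=9\pi/(32\cdot3^{1/4})\approx0.671$. With the same accuracy, the concentration of clusters of mass at most $m$ is $m^{1/2}t^{-3/4}\exp[-a(\sqrt{\log t}-\sqrt{2\log m})]$ throughout the range $1\le m\le\sqrt t$. The constant $a$ depends neither on the diffusion coefficient nor on the initial density.

## I. Introduction

Rate equations describe the aggregation of diffusing clusters only in sufficiently high dimension. When clusters merge in threes, the borderline dimension is $d_c=1$ [1]. The total concentration then acquires a logarithmic correction, which was seen in simulations [2] and obtained from Smoluchowski-type arguments [3,4]. The renormalization group gives its amplitude [5] and the next term [6],
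$$
C(t)\simeq\Big(\frac{\sqrt3\log t}{8\pi Dt}\Big)^{1/2}+\frac{27\sqrt{2\pi}}{128\sqrt{Dt}}, \tag{1}
$$
as well as multi-particle correlations [7].

Much less is known about the concentration $C_m(t)$ of clusters of mass $m$. Krapivsky [3] inserted the logarithmic rate into the Smoluchowski equation and found, for odd $m\ll\sqrt{t/\log t}$,
$$
C_m(t)\sim m^{-1/2}(\log t/t)^{3/4}. \tag{2}
$$
We know of no later prediction. For binary aggregation the same approach overestimates the number of light clusters. This is the Kang–Redner anomaly [8], which is visible in the exact solution on a line [9]. In the critical dimension $d=2$, the renormalization group shows that it costs one power of the logarithm: $C_1\sim t^{-2}\log t$ instead of $(\log t/t)^2$ [10].

Here we show that the ternary anomaly is much stronger, and we compute it rigorously. The model is that of Ref. [3]. Each cluster on $\mathbb Z$ hops to each neighboring site at rate $D$, and three clusters on one site merge at once. Initially there are only monomers, with independent identically distributed occupation numbers in $\{0,1,2\}$ of mean $N_0>0$. We prove that as $t\to\infty$, uniformly in $1\le m\le\sqrt t$,
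$$
\sum_{j\le m}C_j(t)=m^{1/2}t^{-3/4}\exp\Big[-a\big(\sqrt{\log t}-\sqrt{2\log m}\,\big)+O\big((\log\log t)^2\big)\Big], \tag{3}
$$
where
$$
a=\frac{9\pi}{32\cdot3^{1/4}}. \tag{4}
$$
We also prove that for every fixed odd $m$,
$$
C_m(t)=t^{-3/4}\exp\Big[-a\sqrt{\log t}+O\big((\log\log t)^2\big)\Big]. \tag{5}
$$
Thus no power of the logarithm can repair Eq. (2) for masses $m\le t^b$ with $b<1/2$.

The origin of the effect is simple. A diffusion length contains only about $\sqrt{\log t}$ clusters, so correlations have relative size $1/\sqrt{\log t}$. A light cluster has not absorbed its neighbors, and it sees more of them than a typical cluster does. The resulting excess in its reaction rate, integrated over $\log t$, gives the exponent in (5). The difficulty is to control so small a correction around a cluster whose survival has polynomially small probability.

Rigorous work on related models includes the densities of coalescing walks [11,12], their correlations in the plane [13], minority species for $d\ge3$ [14], and triple reactions for $d\ge10$ [15]. We take the strategy of proving approximate rate equations from Refs. [12,13], the grouping of particles from Ref. [11], and the use of centered correlation functions from Ref. [16]. The expansion parameter is that of Refs. [5,6]. Equation (1) is used only as a check.

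Section II bounds the number of clusters, and Section III closes the hierarchy of correlation functions. Section IV shows that the local density is close to its mean-field value with very high probability. In Section V we compute the reaction rate of a light cluster, and in Section VI we deduce (3) and (5).

## II. Free walks and the number of clusters

We set $D=1$, since rescaling time affects only the error terms. Let $\eta_t(x)$ be the number of clusters at $x$ and $\mathcal F_t$ the history up to time $t$. Let $\Delta$ be the lattice Laplacian and $P_t=e^{t\Delta}$, with kernel $p_t$. Both operators act on all spatial arguments of a function. Standard bounds on $p_t$ and its differences are used without comment.

For a random variable, $\|X\|_k=(E|X|^k)^{1/k}$. Constants $K$ may change from line to line and may depend on the orders of moments and correlation functions. An *arbitrary* configuration has at most two clusters per site, and estimates for such configurations are uniform.

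At any chosen time we may give each cluster a *label* that carries an independent free walk. In a reaction, the product follows the walk of one label and the other two labels die. The choice of the survivor does not affect the law of the clusters. The construction is well defined because, in a finite time, the walks leave infinitely many bonds uncrossed on both sides. We use three elementary facts:

- A reaction occurs at the first meeting of its three walks.
- After any three walks have met, at least one of their labels is dead.
- The cluster containing a given monomer performs a simple random walk.

*Three walks.* The differences of three walks perform a simple random walk on the triangular lattice with total rate 6. Walks that start together are together at time $t$ with probability
$$
Q(t)=\sum_yp_t(y)^3=(4\sqrt3\pi t)^{-1}+O(t^{-2}).
$$
Let $q_t(\mathbf z,y)$ be the probability density that walks started from $\mathbf z=(z_1,z_2,z_3)$ first meet at time $t>0$ and site $y$. By time reversal, $q_t(\mathbf z,y)/6$ is the probability that walks started at a random neighbor of $(y,y,y)$ are at $\mathbf z$ at time $t$ without having met. Hence $\sum_{\mathbf z}q_t=6S(t)$, where $S(t)$ is the probability that these walks have not met.

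As in Ref. [17], decomposing at the last meeting gives $1=Q(t)+6\int_0^tQ(s)S(t-s)\,ds$. Since $S$ decreases, $6S(t)\int_0^tQ\le1$. The same identity at time $2t$, split at $s=t$, gives $1\le6S(t)\int_0^tQ+O(1/\log t)$. Therefore
$$
S(t)=\frac{2\pi}{\sqrt3\log t}+O(\log^{-2}t). \tag{6}
$$
It follows that
$$
\sum_yq_t(\mathbf z,y)\le\frac K{t\log t},\qquad
\sum_{\mathbf z}\Big|q_t(\mathbf z,y)-6S(t)\prod_ip_t(z_i-y)\Big|\le\frac{K\log\log t}{\log^2t}. \tag{7}
$$
For the first bound, use $q_t\le P_{t/2}q_{t/2}$ and $\sum_y\prod_ip_{t/2}(z_i-y)\le K/t$. For the second, put $t'=t/\log^4t$. Then $q_t\le P_{t-t'}q_{t'}$, and the total masses of the two sides differ by $6S(t')-6S(t)$. Moreover, $P_{t-t'}q_{t'}$ is within $K\sqrt{t'/t}$ of $6S(t')\prod_ip_t(z_i-y)$ in $\ell^1$.

Let $Q_{\mathbf z}(s)$ be the probability that walks started from $\mathbf z$ are together at time $s$. Counting the time spent together after a meeting gives, for large $\tau$,
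$$
\frac1{K\log\tau}\int_{\tau/2}^{\tau}Q_{\mathbf z}\le P(\text{meet in }[\tau/2,\tau])\le P(\text{meet in }[0,\tau])\le\frac K{\log\tau}\int_0^{2\tau}Q_{\mathbf z}. \tag{8}
$$

*The number of clusters.* We claim that for an arbitrary initial configuration, $t\ge2$, and any interval $I$ of length $\sqrt t$,
$$
\Big\|\sum_{x\in I}\eta_t(x)\Big\|_k\le K\sqrt{\log t}. \tag{9}
$$

Take a group of $M=\lfloor\vartheta\sqrt{\log\tau}\rfloor$ walks starting in an interval of length $\sqrt\tau$, with $\tau$ large. By (8), a given triple meets during $[\tau/2,\tau]$ with probability at least $1/(K\log\tau)$.

Suppose instead that one of three walks starts at an independent position with point probabilities at most $K/\sqrt\tau$. Then the mean of $Q_{\mathbf z}(s)$ is at most $K/\sqrt{\tau s}$, so they meet within time $\tau$ with probability at most $K/\log\tau$. Apply this at time $\tau/2$ and again at the earlier of two meetings. It shows that two distinct overlapping triples both meet during $[\tau/2,\tau]$ with probability at most $K/\log^2\tau$.

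Let $\nu$ count the triples that meet during this period while no overlapping triple does. A triple overlaps at most $3M^2$ others, so a small fixed $\vartheta$ gives $E\nu\ge bM$ with a constant $b>0$. These triples are disjoint. Hence at least $\nu$ labels of the group are dead at time $\tau$, whatever the other clusters do.

Now put $\phi(x)=e^{-|x-x_0|/\sqrt t}$, $Z_s=\sum_x\phi(x)\eta_s(x)$ and $\tau=t/(2n)$. At time $s$, cut the line into intervals of length $\sqrt\tau$. Split the clusters of each interval into groups of $M$ and one incomplete group, for which we set $\nu=0$. A group of $M'$ walks $X_i$ contributes to $Z_{s+\tau}$ at most
$$
(M'-\nu)\max\phi+\sum_i\big[\phi(X_i(s+\tau))-\phi(X_i(s))\big]_+,
$$
where the maximum is over its interval. These majorants are conditionally independent and lie in $[0,2M]$. Their means add up to at most $(1-b+Kn^{-1/2})Z_s+KM\sqrt n$. Since $e^x\le1+x+x^2$ on $[0,1]$, we obtain for large $n$ and $0<\gamma\le b/8$
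$$
E\big[e^{\gamma Z_{s+\tau}/M}\,\big|\,\mathcal F_s\big]\le\exp\big[\gamma(1-b/2)Z_s/M+K\sqrt n\,\big].
$$

Iterate this $n$ times, from $t$ back to $t/2$. The weight $\phi$ is dominated by a positive combination of translates of the weight for $t/2$, with total coefficient at most an absolute constant $K_0$. Fix $n$ so that $K_0(1-b/2)^n\le1/2$.

Let $\Lambda(t)$ be the supremum of $\log E\exp(bZ_t/8M)$ over $x_0$ and the initial configuration. Hölder's inequality gives $\Lambda(t)\le\Lambda(t/2)/2+K$ for large $t$. Since $\eta\le2$, $\Lambda$ is bounded on bounded ranges of large $t$. It is therefore bounded as $t\to\infty$, which proves (9).

## III. Closure of the hierarchy

Fix a large reference time $T$ and put
$$
L=\log T,\quad \zeta=\frac{\log L}L,\quad \kappa=\frac{2\pi}{\sqrt3L},\quad c(t)=(4\kappa t)^{-1/2},\quad h=\frac T{L^{15}}. \tag{10}
$$
In this section $T/L^9\le t\le T$. Thus $c(t)$ is of order $\sqrt{\log t/t}$, and $S(h)=\kappa(1+O(\zeta))$.

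To follow masses we color the clusters white or black. A reaction involving a black cluster gives a black product. Three white clusters give a white product if $\chi=1$ and a black one if $\chi=0$, where $\chi$ is fixed. The number of white clusters at $x$ is $\omega_t(x)$.

Let $\alpha$ be a word of length $n$ in the letters $A$ (any cluster) and $W$ (white cluster). Denote by $\rho_\alpha(t,\mathbf x)$ the mean number of ordered $n$-tuples of distinct clusters of types $\alpha$ at $\mathbf x$.

For a three-letter word $\beta$, let $6J_{\beta|\alpha}(t,y,\mathbf x)$ be the mean rate of reactions at $y$, with two weights. Each reaction is weighted by the number of orderings of its reactants that have type $\beta$, and by the number of tuples of other clusters ("spectators") of types $\alpha$ at $\mathbf x$. Treating a reaction as a free hop followed by a merger, we get the exact hierarchy
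$$
(\partial_t-\Delta)\rho_\alpha=\sum_i\big(\chi_iJ_{\alpha_i\alpha_i\alpha_i}-3J_{\alpha_iAA}\big)-6\sum_{i<j}\delta_{x_ix_j}J_{\alpha_i\alpha_jA}-6\sum_{i<j<k}\delta_{x_ix_j}\delta_{x_ix_k}J_{\alpha_i\alpha_j\alpha_k}. \tag{11}
$$
In each flux the reaction is at $x_i$ and the remaining arguments are spectators. Here $\chi_i=1$ if $\alpha_i=A$, and $\chi_i=\chi$ otherwise.

Suppose that, either for all words or for all words containing $W$,
$$
\rho_\alpha(r,\mathbf x)\le K\Gamma c(t)^n,\qquad t/8\le r\le t. \tag{12}
$$
For an arbitrary initial configuration this holds for all words with $\Gamma=1$. Indeed, $\rho_\alpha(r,\mathbf x)\le E\prod_iP_{r/2}\eta_{r/2}(x_i)$, and (9) applies. A much smaller $\Gamma$ will be available in Section V.

*The fluxes.* Define the smoothed functions $R_\alpha(t)=P_h\rho_\alpha(t-h)$. Let $I(y,\mathbf x)$ be the indicator that two of the points $y,x_1,\dots,x_n$ are within $L\sqrt h$ of each other. We show that
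$$
\big|J_{\beta|\alpha}(t,y,\mathbf x)-\kappa R_{\beta\alpha}(t,y,y,y,\mathbf x)\big|\le K\kappa\Gamma c^{n+3}\big[\zeta+I(y,\mathbf x)\big]. \tag{13}
$$

Assign labels at time $t-h$. A living label that is white at time $t$ was white at time $t-h$. Therefore
$$
J_{\beta|\alpha}\le\frac16\sum_{\mathbf z,\mathbf z'}\rho_{\beta\alpha}(t-h,\mathbf z,\mathbf z')\,q_h(\mathbf z,y)\prod_ip_h(z_i'-x_i).
$$
By (7) and (12), the right side is $\kappa R_{\beta\alpha}+O(\kappa\zeta\Gamma c^{n+3})$. This proves (13) when $I=1$, so let $I=0$.

A tuple of $n+3$ labels counted on the right is also counted on the left unless one of its members meets two other walks during $[t-h,t)$. Suppose that this extra triple contains $j$ labels from outside the tuple. Bound the correlation function of the $n+3+j$ labels by (12), drop the requirement that the reactants have not met before, and reverse time.

The tuple now consists of independent walks started from $\mathbf x$ and from a random neighbor of $(y,y,y)$. The starting points of the $j$ outsiders are summed over $\mathbb Z$. By (8), the summed meeting probability is at most $Kh$ for $j=2$ and at most $K\sqrt h$ for $j=1$. For $j=0$ the extra triple contains a spectator, so two of its members start at least $L\sqrt h-1$ apart. Its meeting probability is then at most $Ke^{-L^2/K}$.

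The total error is at most $K\Gamma c^{n+3}(c^2h+c\sqrt h+e^{-L^2/K})$. Since $c^2h\le KL^{-5}$, Eq. (13) follows.

*The closed equations.* The operator $P_\tau$ turns one Kronecker delta into a function bounded by $K/\sqrt\tau$, and two of them into a function bounded by $K/\tau$. Hence (11), (13) and Duhamel's formula give, for $h\le\sigma\le t/2$,
$$
|R_\alpha(t)-P_\sigma\rho_\alpha(t-\sigma)|\le K\Gamma c^n\int_h^\sigma\Big(\frac1t+\frac1{\sqrt{Lt\tau}}+\frac1{L\tau}\Big)d\tau\le K\Gamma c^n\Big(\frac\sigma t+\zeta\Big). \tag{14}
$$
The choice $\sigma=t/L$ shows that $R_\alpha(t)-R_\alpha(t-h)=O(\zeta\Gamma c^n)$.

Applying $P_h$ to (11) at time $t-h$, we arrive at
$$
(\partial_t-\Delta)R_\alpha=\kappa\sum_i\big[\chi_iR_{\alpha\alpha_i\alpha_i}-3R_{\alpha AA}\big](\mathbf x,x_i,x_i)-6\kappa\sum_{i<j}\delta_{x_ix_j}R_{\alpha A}(\mathbf x,x_i)+\mathcal E. \tag{15}
$$
The remainder is *negligible*, in the sense that
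$$
\int_{t/2}^t\sup_{\mathbf x}|P_{t-r}\mathcal E(r)|\,dr\le K\zeta\Gamma c(t)^n. \tag{16}
$$
To verify this, we list its contributions in units of $\Gamma c^n$.

- The term $\zeta$ in (13) and the time shift give $O(\zeta)$.
- The last sum in (11) gives at most $K\kappa\int_0^td\tau/(\tau+h)=O(\zeta)$.
- The indicator $I$ gives $O(L\sqrt{h/t})$ in the first sum and $O(\kappa cL\sqrt h\log L)$ in the second. Both are $O(L^{-2})$.
- Removing $P_h$ from the first two sums gives $O((h/t)\log L+\kappa c\sqrt h)$, because $|P_\tau(P_h-1)F|\le K\min(1,h/\tau)\sup|P_{\tau/2}F|$.

## IV. The local density

An event has *overwhelming probability* if it fails with probability $O(L^{-k})$ for every $k$. For deterministic $B$, we write $X\prec B$ or $X=O_\prec(B)$ if $\|X\|_k=O(L^\epsilon B)$ for all $k$ and all $\epsilon>0$. This implies $|X|\le L^\epsilon B$ with overwhelming probability. The converse holds if all norms $\|X/B\|_k$ are of the order of a fixed power of $L$. All such bounds are uniform in the space and time arguments.

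Take $\sigma$ between $\frac12TL^{-1/2}$ and $2TL^{-1/2}$, and define
$$
u_t=P_\sigma\eta_t/c(t),\qquad w_t=P_\sigma\omega_t/c(t).
$$
We prove two statements. First, for an arbitrary initial configuration,
$$
(u_T(x)-1)_+\prec L^{-1/30}. \tag{17}
$$
Second, call the initial configuration *dense* if every interval of length $\sqrt T/L$ within distance $T$ of $x$ contains a black cluster. In that case
$$
|u_T(x)-1|+w_T(x)\prec L^{-1/120}. \tag{18}
$$

Expanding moments in correlation functions and using (12) with $\Gamma=1$ gives
$$
\Big\|\sum_y\phi(y)\eta_t(y)\Big\|_k\le K\Big(c\sum_y|\phi(y)|+\sup|\phi|\Big). \tag{19}
$$
Since $c\sqrt\sigma\ge L^{1/4}/K$, we have $0\le w_t\le u_t\prec1$.

*Counting mergers.* Let $T/L^3\le r\le T$ and $0<\tau\le r$. At time $r/2$, tag at most $M\le L$ clusters lying in a fixed interval of length $L^3\sqrt r$. A cluster that contains a tagged one is also called tagged. Let $Y$ be the number of reactions during $[r,r+\tau]$ with at least two tagged reactants. Then
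$$
Y\prec1+M^2L^{-1/2}\tau/r. \tag{20}
$$

To see this, assign labels at time $r/2$. Choose each survivor uniformly among the tagged reactants whenever there are any. By (9) and the tail bounds for the walks, with overwhelming probability every label that meets a tagged one starts within $L^\epsilon\sqrt r$ of it. Moreover, there are at most $M^2L^{1/2+2\epsilon}$ such triples with two tagged members.

By (7), the mean number of these triples that first meet during $[r,r+\tau]$ is at most $\mu=KM^2L^{-1/2+2\epsilon}\tau/r$. Disjoint triples are independent, so $j$ disjoint ones do so with probability at most $\mu^j/j!$. The largest disjoint family therefore has at most $L^\epsilon(1+\mu)$ members, with overwhelming probability.

A label survives each counted reaction with conditional probability at most $1/2$. With overwhelming probability, then, no label takes part in more than $L^\epsilon$ of them. A greedy selection of disjoint triples gives $Y\le3L^{2\epsilon}(1+\mu)$. Since $Y\le M$, this proves (20).

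In particular, let $I$ be an interval of length at most $K\sqrt r$, and tag all clusters within $L^\epsilon\sqrt r$ of it. By (9) there are at most $L^{1/2+2\epsilon}$ of them with overwhelming probability, and we obtain
$$
\#\{\text{reactions in }I\times[r,r+\sigma]\}\prec\sqrt L\,\sigma/r\qquad(TL^{-1/10}\le r\le T). \tag{21}
$$
The required crude moment bound holds because this number is at most the number of labels that visit $I$. The norms of the latter are $O(\sqrt L)$ by (9).

*Approximate rate equations.* For $TL^{-1/10}\le s\le t\le T$ we claim that
$$
u_t=P_{t-s}u_s+\int_s^tP_{t-r}\big(u_r-u_r^3\big)\frac{dr}{2r}+O_\prec(L^{-1/20}), \tag{22}
$$
$$
w_t=P_{t-s}w_s+\int_s^tP_{t-r}\big(2w_r-3w_ru_r^2+\chi w_r^3\big)\frac{dr}{4r}+O_\prec(L^{-1/20}). \tag{23}
$$
It suffices to treat $s\ge t/2$, since the errors of $O(\log L)$ dyadic steps simply add.

Pair $\eta_r$ and $\omega_r$ with the test function $\psi_r(y)=p_{t-r+\sigma}(x-y)/c(r)$. The time dependence of $c$ produces the linear terms. The free hops produce a martingale with jumps at most $K/(c\sqrt\sigma)$. By (19), its predictable quadratic variation has norms at most
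$$
Kc^{-2}\int_\sigma^\infty(c\tau^{-3/2}+\tau^{-2})\,d\tau\le KL^{-1/4}.
$$
The Burkholder–Rosenthal inequality [18] shows that the martingale is $O_\prec(L^{-1/8})$.

The remaining terms count reactions of types $AAA$, $WAA$ and $WWW$, weighted by $\psi$ and normalized as in $J_\beta$. Put $H=tL^{-1/10}$, and cut $[s,t]$ into blocks $[t-jH,t-(j-1)H]$, the last of which may be shorter. Write $\eta^A=\eta$ and $\eta^W=\omega$. Let $Y_j$ be the weighted count of type $\beta$ in block $j$, minus
$$
\kappa\int_{\text{block }j}\sum_y\psi_r(y)\prod_{i=1}^3P_\sigma\eta^{\beta_i}_{r-\sigma}(y)\,dr .
$$

Condition on $\mathcal F_{t-(j+1)H}$ and apply (13) and (14), with $\Gamma=1$, to the restarted process. Then replace the sum over distinct triples by the product of sums, which changes the flux by at most $K\kappa c(H)^2/\sqrt\sigma$. The conditional mean of $Y_j$ is thus bounded in absolute value by
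$$
\frac{KH\kappa\,c(H)^3}{c(t)}\Big[\frac\sigma H+\zeta+\frac1{c(H)\sqrt\sigma}\Big]\le K\frac Ht\,L^{3/20}L^{-3/10}.
$$
These conditional means add up to $O(L^{-3/20})$.

On the other hand, (19) and (21) give
$$
Y_j\prec\int_{\text{block }j}\frac{dr}{\sqrt{t(t-r+\sigma)}}\le K\sqrt{\frac H{jt}}.
$$
After centering, the even and the odd $Y_j$ each form a martingale difference sequence. Burkholder's inequality [18] bounds their sums by $O_\prec(\sqrt{H/t})=O_\prec(L^{-1/20})$.

Finally, shift the integration variable by $\sigma$, at a cost $O_\prec(\sigma/t)$, and use $\kappa c(r)^2=1/(4r)$. This gives (22) and (23).

*Black clusters remain.* Assume that the initial configuration is dense. We show that for each $\epsilon>0$, with overwhelming probability,
$$
u_s(y)-w_s(y)\ge L^{-\epsilon}\qquad(2TL^{-1/10}\le s\le T,\ |y-x|\le T/2). \tag{24}
$$

Take $\epsilon<1/80$ and $s\ge TL^{-1/10}$. At time zero, tag $M=\lfloor L^{1/2-3\epsilon}\rfloor$ black clusters within $\sqrt s$ of $y$, at mutual distances at least $\sqrt s/M$. Give their labels priority as above. With overwhelming probability, their walks do not meet one another before time $s/L^2$ and stay within $L\sqrt s$ of $y$ up to time $s$. Applying (20) on the remaining dyadic time intervals, we find that only $O_\prec(L^{1/2-6\epsilon})$ tagged labels die by time $s$.

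Put $s'=sL^{-4\epsilon}$. With overwhelming probability, at least $L^{1/2-5\epsilon}/K$ of the tagged walks are within $\sqrt{s'}$ of $y$ at time $s$. Most of these labels are alive, and the living ones are black. Hence $P_{s'}(u_s-w_s)(y)\ge L^{-3\epsilon}/K$.

By (22) and (23), $u_{s+s'}-w_{s+s'}$ differs from this quantity by $O_\prec(L^{-4\epsilon})$. Renaming $s$ and $\epsilon$ gives (24).

*Comparison.* Suppose that a bounded field $v\ge0$ satisfies
$$
v_t=P_{t-s}v_s+\int_s^tP_{t-r}\Phi(v_r)\frac{dr}r+e_t,\qquad \Phi'\le\frac12 .
$$
Let $\bar v\ge0$ solve $t\,d\bar v/dt=\Phi(\bar v)$, and let $B=[\Phi(v)-\Phi(\bar v)]/(v-\bar v)\le1/2$. The difference $f=v-\bar v-e$ obeys $(\partial_t-\Delta)f=B(f+e)/t$. The maximum principle gives
$$
(f_t)_\pm\le(t/s)^{1/2}\Big[P_{t-s}(v_s-\bar v_s)_\pm+\int_s^tP_{t-r}|B_re_r|\frac{dr}r\Big]. \tag{25}
$$

First take $v=u$, $\Phi(v)=(v-v^3)/2$, $s=tL^{-1/30}$ and $TL^{-1/30}\le t\le T$. Here $\bar v_t^{-2}=1+(\bar v_s^{-2}-1)s/t$, and the error in (22) contributes $O_\prec(L^{1/60-1/20})$. The choice $\bar v_s=L^\epsilon$ gives (17).

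In the dense case, the choice $\bar v_s=L^{-\epsilon}$ together with (24) gives $u_t(y)-1\prec L^{-1/30}$ for $|y-x|\le T/4$. Points outside the range of (24) carry exponentially small heat-kernel weight and may be ignored. The same applies in the next step.

Now take $v=w$, $s=TL^{-1/30}$ and $t=T$. By the last estimate and $w\le u$, Eq. (23) has the above form with $\Phi(v)=[-v+\chi\min(v,1)^3]/4$ and $e\prec L^{-1/30}$. By (24) we may take $\bar v_s=1-L^{-\epsilon}$. Since $\bar v_T^{-2}-1\ge(\bar v_s^{-2}-1)(T/s)^{1/2}$, we have $\bar v_T\le L^{\epsilon-1/120}$. The error contributes $O_\prec(L^{-1/60})$, and (18) follows.

## V. The surroundings of a light cluster

We return to the homogeneous system and write $G(t)=E\omega_t(x)$. Two colorings will be used.

(a) Each monomer is independently white with probability $z\in[1/2,1)$, and $\chi=1$. Then $G=\sum_mz^mC_m$.

(b) Fix an odd $m$. Use (a) with $z=1/2$ up to time 1, then blacken all clusters whose mass is not $m$, and set $\chi=0$. Then $G\le C_m$.

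All constants below are independent of $z$.

*Weighting by white clusters.* Let $1\le s\le t/2$ and $1\le\tau\le t$, and suppose that $E[X^2|\mathcal F_s]\le B^2$. Then
$$
E\big[P_\tau\omega_t(x_0)\,|X|\big]\le K(t/\tau)^{1/4}G(s)B. \tag{26}
$$
Indeed, $\omega_t$ is dominated by the free walks of the labels that are white at time $s$. By the Cauchy–Schwarz inequality, a label starting at $y$ contributes at most $KB\tau^{-1/4}p_{t-s+\tau}(x_0-y)^{1/2}$. Summing over $y$ gives (26).

Taking for $X$ a product of factors $P_{r/4}\eta_{3r/4}(x_i)$ shows that $\rho_{W\alpha}(r)\le KG(r/4)c(r)^n$. Consequently (12) holds for words containing $W$, with $\Gamma=G(t)/c(t)$, whenever
$$
G(r)\le(t/r)^2G(t),\qquad1\le r\le t. \tag{27}
$$

From now on let $\sigma=tL^{-1/2}$, $u=P_\sigma\eta_{t-\sigma}/c(t)$ and $w=P_\sigma\omega_{t-\sigma}/c(t)$. Define the weighted mean
$$
E^*X=E\big[P_\sigma\omega_{t-\sigma}(x_0)\,X\big]/G(t-\sigma). \tag{28}
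$$
Take $s=t/L^5$. If (27) holds, then (26) gives $E^*|X|^k\le KL^{11}\sup E[X^{2k}|\mathcal F_s]^{1/2}$. Since $k$ is arbitrary, every bound of type $\prec$ that holds conditionally on $\mathcal F_s$ also holds under $E^*$.

We apply Section IV to the process restarted at time $s$, with the elapsed time $t-\sigma-s$ as reference time. This changes $c$ by a harmless factor $1+O(L^{-1/2})$.

*White clusters do not disappear too fast.* Suppose that (27) holds at $t=T$. Then (11), (13), (14) and (17) give
$$
-G'(T)\le3J_{WAA}\le\frac{3G(T-\sigma)}{4T}E^*u(x_0)^2+o\Big(\frac{G(T)}T\Big)\le0.9\,\frac{G(T)}T
$$
for $T\ge T_0$. The time $T_0$ is the same for all translation-invariant colorings. Hence, for $\gamma=1$ or $2$, if $t^\gamma G(t)$ equals its running maximum at some time after $T_0$, it increases forever afterwards.

In coloring (b), keep white at time 1 only those clusters that have no other cluster within distance $\ell$. Their concentration $\tilde G(1)$ is positive. This is because the event can be produced by prescribing finitely many hops and requiring the distant walks to stay away for a unit time.

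For large $\ell$ we have $\tilde G(3T_0)\ge\tilde G(1)/2$. The maximum of $t\tilde G(t)$ on $[1,3T_0]$ is then attained after $T_0$, so $t\tilde G(t)$ eventually increases. Therefore
$$
G(t)\ge1/(Kt),\qquad t\ge1. \tag{29}
$$
This also holds in coloring (a), where $G\ge C_1/2$.

It follows that $t^2G(t)$ exceeds its maximum on $[1,T_0]$ by some time $T_1$ that is independent of $z$. Thus (27) holds for all $t\ge T_1$.

*The weighted local density.* Assume now that $(1-z)\sqrt T\ge L^8$ and $T/L^9\le t\le T$. Fix a point $x$. Two events then fail only with probability smaller than any power of $1/T$:

- Every interval of length $\sqrt t/(6L)$ within distance $2t$ of $x$ initially contains a black monomer.
- No monomer in this region is displaced by more than $\sqrt t/(6L)$ at time $s=t/L^5$.

On these events the configuration at time $s$ is dense. By (29) and $\eta\le2$, their complement is negligible under $E^*$ as well. Hence (18) gives, uniformly in $x_0$ and $x$,
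$$
|u(x)-1|+w(x)\prec L^{-1/120}\quad\text{under }E^*. \tag{30}
$$

*Centered correlation functions.* We introduce commuting symbols $A(x)$ and $W(x)$, and a linear functional
$$
\langle\alpha_1(x_1)\cdots\alpha_n(x_n)\rangle=\frac{R_{W\alpha}(t,x_0,x_1,\dots,x_n)}{R_W(t)\,c(t)^n},\qquad R_W(t)=G(t-h).
$$
These brackets are bounded, and $\langle1\rangle=1$. Put $V=A-1$, and define $\theta(t)$ by $-t\,d\log R_W/dt=3/4+\theta$. Equations (11) and (13) give
$$
\theta=\big\langle\tfrac32V(x_0)+\tfrac34V(x_0)^2-\tfrac\chi4W(x_0)^2\big\rangle+O(\zeta). \tag{31}
$$

Let $\Pi$ be a product of $n$ factors $V$ and $l$ factors $W$ at the points $x_1,\dots,x_d$, where $d=n+l$ is its degree. Equation (15) becomes
$$
\begin{aligned}
t(\partial_t-\Delta)\langle\Pi\rangle={}&\Big\langle\big[\theta-\tfrac32V(x_0)-\tfrac34V(x_0)^2+\tfrac\chi4W(x_0)^2\big]\Pi+\mathcal D\Pi\Big\rangle\\
&-\frac3{2c}\sum_{0\le i<j\le d}\delta_{x_ix_j}\big\langle A(x_i)\Pi^{ij}\big\rangle+t\mathcal E .
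\end{aligned} \tag{32}
$$
Here $\Pi^{ij}$ is obtained from $\Pi$ by replacing any factor $V$ with index $i$ or $j$ by $A$. The operator $\mathcal D$ obeys the product rule, with
$$
\mathcal DV=-V-\tfrac32V^2-\tfrac12V^3,\qquad
\mathcal DW=-\tfrac14W-\tfrac32WV-\tfrac34WV^2+\tfrac\chi4W^3 .
$$
The remainder satisfies (16) with right side $K\zeta$. The strength of the delta terms is measured by
$$
\lambda=\frac1{c(t)\sqrt{8\pi t}}=(\sqrt3L)^{-1/2}.
$$

Let $N_\Pi(t)$ be the supremum of $|\langle\Pi\rangle|$ over all positions. We first treat high degrees. The function $P_{\sigma-h}\langle\Pi\rangle(t-\sigma+h)$ is the mean of a centered sum over distinct clusters at time $t-\sigma$, each weighted by $p_\sigma$. By inclusion–exclusion, it is a finite sum over partitions of $\{0,\dots,d\}$ of means $E^*$ of products. Up to harmless changes of normalization, the factors are as follows.

- A singleton $\{i\}$ with $i\ge1$ gives $u(x_i)-1$ or $w(x_i)$.
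- A block of $j\ge2$ nonzero indices gives at most $K(c\sqrt\sigma)^{1-j}u(x_i)\prec L^{-j/8}$.
- The block containing $0$ and $j$ other indices gives at most $K(c\sqrt\sigma)^{-j}$ times the weight in (28).

By (30), this function is $O(L^{-d/150})$. Integrating (32) over $[t-\sigma+h,t]$ now gives
$$
N_\Pi(t)\le K\Big[L^{-d/150}+\zeta+L^{-1/2}\max_{\Pi'}\sup_{t-\sigma\le r\le t}N_{\Pi'}(r)\Big], \tag{33}
$$
where $\Pi'$ has degree between $d-2$ and $d+2$. One application shows that $N_\Pi=o(1)$ for $d\ge1$, so that $\theta=o(1)$. A second application shows that $N_\Pi\le K\zeta$ for $d\ge152$.

For lower degrees we use the damping in (32). The coefficient of $\langle\Pi\rangle$ in the first bracket is $\theta-n-l/4\le-1/5$. The other terms of that bracket have degree $d+1$ or $d+2$ and contain at least $l$ factors $W$. Let $N_{\rm high}$ be their largest supremum, and let $N_{\rm pair}$ be the largest supremum of the brackets in the delta terms.

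Put $t_0=T/L^8$ and $\xi(t)=\zeta+(t_0/t)^{1/8}$. Integrating from $t_0$, and summing (16) over dyadic intervals, we get
$$
N_\Pi(t)\le K\xi(t)+K\int_{t_0}^t\Big(\frac rt\Big)^{1/5}\Big[\frac{N_{\rm high}(r)}r+\frac{\lambda N_{\rm pair}(r)}{\sqrt{r(t-r)}}\Big]dr. \tag{34}
$$
The integral preserves bounds of order $\lambda$ and of order $\xi$. Downward induction on $d$, using only $N_{\rm pair}\le K$, gives $N_\Pi\le K(\lambda+\xi)$ for all $d\ge1$.

If $d\ge3$ or $l\ge1$, the polynomials $A(x_i)\Pi^{ij}$ in $V$ and $W$ have no constant term. Then $\lambda N_{\rm pair}\le K\lambda(\lambda+\xi)\le K\xi$. A second downward induction gives $N_\Pi\le K\xi$ for all these $\Pi$.

*The first correction.* Only $v_1(x_0,x_1)=\langle V(x_1)\rangle$ and $v_2(x_0,x_1,x_2)=\langle V(x_1)V(x_2)\rangle$ remain. By (31), $\theta=O(\lambda+\xi)$, so $\theta v_1$ and $\theta v_2$ are $O(\xi)$. Up to sources that change the solution by $O(\xi)$, as in (34), Eq. (32) reads
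$$
\begin{aligned}
t(\partial_t-\Delta)v_2&=-2v_2-\frac3{2c}\delta_{x_1x_2},\\
t(\partial_t-\Delta)v_1&=-v_1-\tfrac32v_2(x_0,x_1,x_1)-\tfrac32v_2(x_0,x_0,x_1)-\frac3{2c}\delta_{x_0x_1}.
\end{aligned} \tag{35}
$$
The initial values at $t_0$ also contribute only $O(\xi)$.

For $j=1,2$ define
$$
g_j(t,x)=-\frac32\int_0^t\Big(\frac rt\Big)^jp_{2(t-r)}(x)\,\frac{dr}{r\,c(r)},
$$
which solves $t(\partial_t-2\Delta)g_j=-jg_j-3\delta_{x0}/(2c)$. Up to errors $O(\zeta)$,
$$
g_j(t,0)=-\frac{3\lambda}2\int_0^1\frac{y^{j-1/2}\,dy}{\sqrt{1-y}},\qquad g_1(t,0)=-\frac{3\pi}4\lambda,\qquad g_2(t,0)=-\frac{9\pi}{16}\lambda. \tag{36}
$$
Since $[t(\partial_t-2\Delta)+1](g_1-g_2)=g_2$, the solution of (35) is
$$
\begin{aligned}
v_2&=g_2(t,x_1-x_2)+O(\xi),\\
v_1&=\frac{27\pi}{32}\lambda-\frac12g_1(t,x_1-x_0)+\frac32g_2(t,x_1-x_0)+O(\xi).
\end{aligned} \tag{37}
$$
As a check, far from $x_0$ the density $c(t)(1+v_1)$ reproduces both terms of Eq. (1).

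At coinciding points, $v_1=3\pi\lambda/8$ and $v_2=-9\pi\lambda/16$, up to $O(\xi)$. Equation (31) then gives
$$
\theta=\Big(\frac{9\pi}{16}-\frac{27\pi}{64}\Big)\lambda+O(\xi)=\frac{9\pi}{64}\lambda+O(\xi).
$$
At $t=T$ we have $\xi\le2\zeta$. Since $T-h$ ranges over all large times, we have proved for both colorings that
$$
-t\,\frac{G'(t)}{G(t)}=\frac34+\frac a{2\sqrt{\log t}}+O\Big(\frac{\log\log t}{\log t}\Big), \tag{38}
$$
uniformly for large $t$ with $(1-z)\sqrt t\ge\log^9t$. The constant $a$ is given by (4).

## VI. The cluster-mass distribution

In coloring (b), we integrate (38) from a fixed time, at which $G>0$. The result is the right side of (5). Since $C_m\ge G$, this is the lower bound in (5).

Now consider coloring (a), and put $\mu=1/(1-z)\ge2$. Each monomer is carried by a random walk, so with probability at least $1/2$ there is a cluster within $K\sqrt t$ of the origin. Hence $C(t)\ge1/(K\sqrt t)$. The mean mass of a cluster is $N_0/C$, and Jensen's inequality gives $G\ge Cz^{N_0/C}$. In particular, $G(\mu^2)\ge1/(K\mu)$.

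Equation (38) applies from the time $t_1=K\mu^2\log^{20}\mu$ onward. For $\mu^2\le t\le t_1$, the bounds (9) and (27) and the monotonicity of $G$ show that $\mu G(t)$ lies between two fixed powers of $\log(2\mu)$, up to constant factors. Integrating (38) from $t_1$, we obtain uniformly for $2\le\mu\le\sqrt t$
$$
\sum_jz^jC_j(t)=\mu^{1/2}t^{-3/4}\exp\Big[-a\big(\sqrt{\log t}-\sqrt{2\log\mu}\,\big)+O\big((\log\log t)^2\big)\Big]. \tag{39}
$$
Changing $\mu$ by a factor at most $4\log t$ affects only the error term.

For $\mu=\max(m,2)$ we have $\sum_{j\le m}C_j\le z^{-m}G\le4G$. This gives the upper bound in (3), and hence the upper bound in (5).

For the lower bound in (3), suppose first that $m\ge4\log t$, and take $\mu=m/(2\log t)$. Then $z^m\le t^{-2}$, so $\sum_{j\le m}C_j\ge G-N_0t^{-2}\ge G/2$ by (29). If $m<4\log t$, it is enough to use $\sum_{j\le m}C_j\ge C_1$ and (5). This completes the proof of (3) and (5).

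To summarize, the Smoluchowski exponents $1/2$ and $3/4$ in (3) are exact, but light clusters are depleted by a stretched exponential in $\log t$ with the explicit coefficient $a=9\pi/(32\cdot3^{1/4})$. Two questions remain open. The error in (38) is too large to identify the power of $\log t$ that presumably multiplies (5); this requires the terms of order $\lambda^2$. Also, when $m$ grows with $t$ we have determined only the cumulative concentration, and not each $C_m$ separately.
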